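\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The degenerate $k$-Hessian equation]{A short proof of global $C^{1,1}$ regularity for the degenerate $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Lyu's two existence theorems for $C^{1,1}(\overline\Omega)$ solutions of the Dirichlet problem for $\sigma_k[D^2u]=f\geq0$. It covers the Monge-Amp\`ere equation when $f^{3/(2n-2)}\in C^{2,1}$. It covers the $k$-Hessian equation when $f^{1/(k-1)}\in C^{1,1}$, when $f^{3/(2k-2)}\in C^{2,1}$ and $k\geq4$, and when $f^{3/(2k)}\in C^{2,1}$. No a priori lower bound on $\Delta u$ is assumed. The double normal derivative is bounded by the maximum principle, with a test function read off from the linearized operator at one boundary point.
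\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded domain and let $2\leq k\leq n$. We study the problem
\begin{equation}\label{dp}
\begin{cases}
\sigma_k\big[D^2u\big]=f\geq0&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma_k[A]$ is the $k$-th elementary symmetric function of the eigenvalues of $A$. Let $\Gamma_k$ be the cone of symmetric matrices on which $\sigma_1,\dots,\sigma_k$ are positive. A function $u\in C^{1,1}(\overline\Omega)$ is a \emph{$k$-admissible solution} if $D^2u\in\overline\Gamma_k$ and the equation holds almost everywhere, and $u=\varphi$ on $\partial\Omega$. The boundary is \emph{strictly $(k-1)$-convex} if $\sigma_1,\dots,\sigma_{k-1}$ of its principal curvatures have a positive lower bound. For $k=n$ these notions are convexity of $u$ and uniform convexity of $\partial\Omega$.

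Caffarelli-Nirenberg-Spruck \cite{CNS} proved that if $\partial\Omega$ is smooth and strictly $(k-1)$-convex, $\varphi$ is smooth, and $f$ is smooth and positive on $\overline\Omega$, then \eqref{dp} has a solution $u\in C^\infty(\overline\Omega)$ with $D^2u\in\Gamma_k$; see also Trudinger \cite{T}. When $f$ may vanish, one needs a bound for $D^2u$ that does not involve $\inf f$. The hard part is the double normal derivative on the boundary.

For $f^{1/k}\in C^{1,1}$ this bound is due to Krylov \cite{K1,K2}, and Ivochkina-Trudinger-Wang \cite{ITW} shortened his proof. Examples of Wang \cite{W} and Dinew-Pli\'s-Zhang \cite{DPZ} show that the exponent cannot be raised above $1/(k-1)$. Under $f^{1/(k-1)}\in C^{1,1}$, the bound was proved for $k=n$ by Guan \cite{G} when $\varphi=0$, and by Guan-Trudinger-Wang \cite{GTW} in general. For $k<n$, Dong \cite{D} treated $\varphi=0$ and Jiao-Wang \cite{JW} treated convex solutions.

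Lyu \cite{L1} introduced the sharp condition $f^{3/(2k-2)}\in C^{2,1}$ and proved two existence theorems. The one for $k=n$ follows \cite{GTW}, with anisotropic dilations and an induction over the tangential directions. The one for $k<n$ follows \cite{ITW}. In two of its three cases it assumes a priori that $\Delta u\geq1$ near those boundary points where $\Delta u$ is large. For $f^{1/(k-1)}\in C^{1,1}$, this assumption was later removed by Lyu \cite{L2} when $k=2$, and by Jiao-Wang-Yan-Yin \cite{JWYY} for all $k<n$. The latter proof rescales the solution and uses a uniqueness theorem for the limiting equation.

We prove both theorems of \cite{L1} by one argument. The first is \cite[Theorem 1.1]{L1}.

\begin{theorem}\label{thmMA}
Suppose that $\partial\Omega$ is uniformly convex and of class $C^{3,1}$, and that $\varphi\in C^{3,1}(\partial\Omega)$. Suppose that $f\geq0$ in a domain $\Omega_0\Supset\Omega$ and $f^{3/(2n-2)}\in C^{2,1}(\overline{\Omega_0})$. Then \eqref{dp} with $k=n$ has exactly one convex solution in $C^{1,1}(\overline\Omega)$.
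\end{theorem}

The second contains \cite[Theorem 1.3]{L1}. It drops the assumption on $\Delta u$ and allows $k=4$ in (ii).

\begin{theorem}\label{thmH}
Suppose that $\partial\Omega$ is strictly $(k-1)$-convex and of class $C^{3,1}$, that $\varphi\in C^{3,1}(\partial\Omega)$, and that $f\geq0$ in a domain $\Omega_0\Supset\Omega$. Assume one of the following:
\begin{align*}
&\textup{(i)}&&f^{1/(k-1)}\in C^{1,1}(\overline{\Omega_0});\\
&\textup{(ii)}&&f^{3/(2k-2)}\in C^{2,1}(\overline{\Omega_0})\ \text{ and }\ k\geq4;\\
&\textup{(iii)}&&f^{3/(2k)}\in C^{2,1}(\overline{\Omega_0}).
\end{align*}
Then \eqref{dp} has exactly one $k$-admissible solution in $C^{1,1}(\overline\Omega)$.
\end{theorem}

Both theorems follow from the next estimate.

\begin{theorem}\label{thmE}
Let $\partial\Omega$ be smooth and strictly $(k-1)$-convex. Let $u\in C^\infty(\overline\Omega)$ be a $k$-admissible solution of \eqref{dp}, with $\varphi\in C^\infty(\overline\Omega)$ and $f>0$ on $\overline\Omega$. Suppose that $h:=f^{1/(k-1)}$ satisfies
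\begin{equation}\label{H}
h+|Dh|\leq K,\qquad h_{\xi\xi}\geq\gamma\frac{h_\xi^2}{h}-K\qquad\text{in }\overline\Omega,\quad\forall\,|\xi|=1,
\end{equation}
in one of the two cases
\[
\textup{(A)}\ \ \gamma=1/k,\qquad\qquad\textup{(B)}\ \ k=n\ \text{ and }\ \gamma=1/4.
\]
Then $\|u\|_{C^2(\overline\Omega)}\leq C$. The constant depends only on $n$, $k$, $K$, $\|\varphi\|_{C^4(\overline\Omega)}$, the diameter of $\Omega$, and the $C^4$ bounds and convexity constant of $\partial\Omega$.
\end{theorem}

Here is the idea. Let $M$ be the largest second derivative; if it is large, it is attained at a boundary point. From the linearized operator at that point we build a sum $Z$ of pure second derivatives of $u$ along infinitesimal rigid motions. The equation, differentiated once, shows that $Z$ has inward slope at least $\kappa M-C$, where $\kappa\geq c>0$. A barrier of slope $\kappa M/2$ lies above $Z$ on the boundary of a small neighborhood, so $Z$ minus the barrier has an interior maximum. Under the hypotheses of \cite[Theorem 1.3]{L1} this is already a contradiction (Remark \ref{stop}). In general, the vanishing of the gradient at the maximum makes a third derivative of $u$ large, and the concavity term of the equation gives the contradiction.

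\begin{remark}[Sources of the ideas]
The use of rigid motions comes from \cite{CNS,ITW}. Section \ref{secW} is Krylov's weakly interior estimate, with the weight used in \cite{ITW,L1}. We shorten its proof and keep its dependence on the direction, as Zhou \cite{Z} does. Lemma \ref{lemh} is the endpoint case of \cite[Lemma 2.1]{L1}, and Section \ref{secR} follows \cite{CNS,JW,L1}. The minimization in Lemma \ref{lemfloor} goes back to Trudinger \cite{T}; close variants appear in \cite[Section 3.1]{L2} and \cite[Lemma 4.4]{JWYY}. Inequality \eqref{secondB} is a form of Pogorelov's computation. Splitting a third derivative into a multiple of $D^2u$ and a remainder, as in Section \ref{secH}, is done for $k=2$ in \cite{L2}.
\end{remark}

\begin{remark}[What is not covered]
In case (i), \cite{JWYY} needs no extension of $f$ beyond $\overline\Omega$, whereas we keep the hypothesis of \cite{L1}. We do not treat (ii) when $k\in\{2,3\}$ and $k<n$; neither does \cite{L1} for general $\varphi$.
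\end{remark}

Section \ref{secP} collects preliminaries, and Section \ref{secR} moves the problem to one boundary point. Section \ref{secW} proves the weakly interior estimate. Section \ref{secZ} constructs $Z$ and the barrier. Sections \ref{secMA} and \ref{secH} finish Cases (B) and (A), and Section \ref{secE} deduces existence and uniqueness.

\medskip
\noindent\textbf{Notation.}

\noindent 1. $C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on the data in Theorem \ref{thmE}, unless stated otherwise.

\noindent 2. For symmetric matrices, $P:Q=\tr(PQ)$, $|P|^2=P:P$ and $P(\xi,\zeta)=\xi\cdot P\zeta$.

\noindent 3. For a vector field $X$, $Xv=X\cdot Dv$. A \emph{Killing field} is an affine field with $DX$ skew-symmetric. Those used below have bounded coefficients.

\noindent 4. $\nu$ is the interior unit normal of $\partial\Omega$, and $d$ is the distance to $\partial\Omega$.

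\section{Preliminaries}\label{secP}

The first lemma will be used to verify \eqref{H}.

\begin{lemma}\label{lemh}
Let $g$ be smooth and positive in $\Omega_0\Supset\Omega$.

\textup{(i)} $h=g$ satisfies \eqref{H} with $\gamma=1$, and with $K$ depending on $\|g\|_{C^{1,1}(\overline{\Omega_0})}$ and $\operatorname{dist}(\Omega,\partial\Omega_0)$.

\textup{(ii)} For $p\geq2/3$, $h=g^p$ satisfies \eqref{H} with $\gamma=1-1/(2p)$, and with $K$ depending on $p$, $\|g\|_{C^{2,1}(\overline{\Omega_0})}$ and $\operatorname{dist}(\Omega,\partial\Omega_0)$.
\end{lemma}

\begin{proof}
Fix $x\in\overline\Omega$ and a unit vector $\xi$. For small $|t|$ we have $0\leq g+tg_\xi+Ct^2$. Taking $t=\pm c\sqrt g$ gives $g_\xi^2\leq Cg$, which proves (i).

For (ii) we claim that
\begin{equation}\label{g}
g_{\xi\xi}-\frac{g_\xi^2}{2g}\geq-Cg^{1/3}.
\end{equation}
The left side is bounded, so we may assume that $2g^{1/3}<\operatorname{dist}(\Omega,\partial\Omega_0)$. Then
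\[
0\leq g+tg_\xi+\tfrac12t^2g_{\xi\xi}+C|t|^3\quad\text{for }|t|\leq2g^{1/3}.
\]
If $|g_\xi|\geq g^{2/3}$, take $t=-2g/g_\xi$. Otherwise take $t=g^{1/3}$ and use $g_\xi^2/g\leq g^{1/3}$. Either way \eqref{g} follows. Hence
\[
h_{\xi\xi}-\gamma\frac{h_\xi^2}{h}=pg^{p-1}\Big(g_{\xi\xi}-\frac{g_\xi^2}{2g}\Big)\geq-Cg^{p-2/3},\qquad|Dh|\leq Cg^{p-1/2}.\qedhere
\]
\end{proof}

We use the following standard facts; see \cite{Ga,CNS,Wk}. The cone $\Gamma_k$ is open, convex and invariant under orthogonal conjugation, and $|P|\leq\tr P$ on $\overline\Gamma_k$. Deleting one eigenvalue of a matrix in $\overline\Gamma_k$ leaves a matrix in $\overline\Gamma_{k-1}$. For $A\in\Gamma_k$, the matrix $\sigma_k^{ij}=\partial\sigma_k/\partial A_{ij}$ is positive definite, commutes with $A$, has trace $(n-k+1)\sigma_{k-1}[A]$, and satisfies $\sigma_k^{ij}P_{ij}\geq0$ for $P\in\overline\Gamma_k$. Finally, by G\aa rding's theorem, for every symmetric $B$ there are real numbers $\mu_1\leq\dots\leq\mu_k$ such that
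\begin{equation}\label{garding}
\sigma_k[A+tB]=\sigma_k[A]\prod_{j=1}^k(1+t\mu_j),\qquad B-\mu_1A\in\overline\Gamma_k,\quad\mu_kA-B\in\overline\Gamma_k.
\end{equation}
We write $\delta(A,B):=\mu_k-\mu_1$.

From here to the end of Section \ref{secH}, $u$ is as in Theorem \ref{thmE}. Set
\[
A:=D^2u,\qquad a^{ij}:=\frac{\sigma_k^{ij}[A]}{\sum_l\sigma_k^{ll}[A]},\qquad L:=a^{ij}\partial_{ij},\qquad T:=\frac hf\sum_l\sigma_k^{ll}[A].
\]
Newton's inequalities give $\sigma_j\leq C\sigma_{k-1}^{k-j}\sigma_k^{j+1-k}\leq CT^{k-j}h^{j-1}$ for $0\leq j\leq k$. For $j=0,1,2$ this yields
\begin{equation}\label{newton}
h\leq CT^k,\qquad|A|\leq\Delta u\leq CT^{k-1},\qquad\sigma_2[A]\leq CT^{k-2}h.
\end{equation}
In particular $0\leq Lu=kh/T\leq C$, and $T\geq c$ wherever $|A|\geq1$.

\begin{lemma}\label{lemL}
Let $X$ be a Killing field and $B:=D^2(Xu)$. Then $T|L(Xu)|\leq C$. In Case \textup{(A)},
\begin{equation}\label{secondA}
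T\,L(XXu)\geq-C+\tfrac12h\,\delta(A,B)^2.
\end{equation}
In Case \textup{(B)}, at a point where $X\neq0$, and for any $\zeta\neq0$ with $A(X,\zeta)=0$,
\begin{equation}\label{secondB}
T\,L(XXu)\geq-C+\frac{2h}{A(X,X)}\left(\frac{B(X,\zeta)^2}{A(\zeta,\zeta)}-\frac{B(X,X)^2}{A(X,X)}\right).
\end{equation}
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ consists of rigid motions, so
\[
\log\sigma_k[D^2(u\circ\Phi_t)]=(k-1)\log h\circ\Phi_t.
\]
Differentiate once and twice at $t=0$, and put $\omega:=Xh/h$. By \eqref{garding} and \eqref{H},
\begin{gather*}
T\,L(Xu)=h\sum\mu_j=(k-1)h\omega,\\
\begin{aligned}
T\,L(XXu)&=(k-1)(XXh-h\omega^2)+h\sum\mu_j^2\\
&\geq-C+h\Big(\sum\mu_j^2-(k-1)(1-\gamma)\omega^2\Big).
\end{aligned}
\end{gather*}
In Case (A) the last bracket equals $\sum\mu_j^2-\frac1k(\sum\mu_j)^2$, which is at least $\frac12(\mu_k-\mu_1)^2$.

In Case (B), write $B$ as a matrix $(\beta_{ij})$ in an $A$-orthonormal basis whose first two vectors are parallel to $X$ and $\zeta$. Its eigenvalues are the $\mu_j$, so
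\[
\sum\mu_j^2\geq2\beta_{12}^2+\beta_{11}^2+\frac{((n-1)\omega-\beta_{11})^2}{n-1}.
\]
The bracket is therefore at least
\[
2\beta_{12}^2+\frac{n-1}4\omega^2-2\omega\beta_{11}+\frac n{n-1}\beta_{11}^2\geq2\beta_{12}^2+\frac{n-4}{n-1}\beta_{11}^2\geq2\beta_{12}^2-2\beta_{11}^2.\qedhere
\]
\end{proof}

In both cases, for a constant unit vector $\xi$ with $u_{\xi\xi}>0$,
\begin{equation}\label{const}
T\,Lu_{\xi\xi}\geq-C-C\big(u_{\xi\xi\xi}/u_{\xi\xi}\big)^2.
\end{equation}

As in \cite{CNS}, we fix a smooth function $\psi$ on $\overline\Omega$ with $\|\psi\|_{C^4}\leq C$ and a constant $0<c_0\leq1$ such that
\[
cd\leq\psi\leq Cd,\qquad D\psi=\nu\ \text{ on }\partial\Omega,\qquad-D^2\psi-c_0I\in\Gamma_k.
\]
For instance, take $d-Nd^2$ near $\partial\Omega$ with $N$ large. Continue it inward by a regularized minimum with a small multiple of a positive, strictly concave quadratic. Then $L\psi\leq-c_0$.

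\section{Reduction to one boundary point}\label{secR}

Since $|L(u-\varphi)|\leq C$, the maximum principle gives $|u-\varphi|\leq C\psi$. Hence $|Du|\leq C$ on $\partial\Omega$. Now take a point $y$ at distance $1$ from $\Omega$, a unit vector $\xi$, and $N\geq1$. At an interior maximum of $u_\xi+N|x-y|^2$ we would have $|A|\geq1$, and so $0\geq Lu_\xi+2N\geq2N-C$. This is false for large $N$. Thus
\[
\|u\|_{C^1(\overline\Omega)}\leq C.
\]

Put the origin at any boundary point, with $\nu(0)=e_n$. For a constant $0<\theta\leq c_0/4$ define
\[
b:=\psi+\theta|x|^2,\qquad\text{so that}\qquad Lb\leq-c_0/2.
\]
We fix $\theta$ in Section \ref{secMA}, in terms of $\Omega$ alone. Constants may depend on it.

\begin{lemma}\label{lemfirst}
Let $v=Xu+\Phi$, where $X$ is a Killing field and $\|\Phi\|_{C^2}\leq C$. For all large $N$, every maximum point $z$ of $v-Nb$ in $\overline\Omega$ lies on $\partial\Omega$ and satisfies $|z|^2\leq C/N$.
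\end{lemma}

\begin{proof}
Comparing with the value at the origin gives $Nb(z)\leq C$. So $z$ is close to the origin and $|Db(z)|\geq1/2$. If $z$ were interior, then $|Dv(z)|\geq N/2$, which forces $|A(z)|\geq1$. Then $L(v-Nb)\geq-C+Nc_0/2>0$ at $z$, a contradiction.
\end{proof}

Let $H$ be the second fundamental form of $\partial\Omega$ at the origin, so that $H=-D^2\psi(0)$ on $e_n^\perp$, and set $He_n=0$. For $i<n$ define the Killing fields
\[
X_i(x):=e_i+(Hx)_ie_n-x_nHe_i.
\]
On $\partial\Omega$ we have $x_n=O(|x|^2)$ and $\nu=e_n-Hx+O(|x|^2)$. Hence $X_i\psi=O(|x|^2)$ there, and $X_i(u-\varphi)=O(|x|^2)$ as well. Lemma \ref{lemfirst} gives $|X_i(u-\varphi)|\leq Cb$ in $\Omega$, and therefore $|u_{in}(0)|\leq C$. On tangent vectors, $D^2(u-\varphi)=(u-\varphi)_\nu D^2\psi$. Since the origin was arbitrary,
\begin{equation}\label{mixed}
|A\tau|\leq C\quad\text{on }\partial\Omega,\quad\text{for every unit tangent vector }\tau.
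\end{equation}

Define
\[
M:=\max\big\{u_{\xi\xi}(x)-\psi(x):\ x\in\overline\Omega,\ |\xi|=1\big\}.
\]
Since $|A|\leq\Delta u\leq nM+C$, it suffices to bound $M$. \emph{From now on we assume that $M$ is large, and we seek a contradiction.} In particular $|A|\leq CM$.

\begin{lemma}\label{lembase}
The maximum $M$ is attained at a boundary point, in a direction $\eta$. If this point is the origin and $\nu(0)=e_n$, then after a choice of sign
\[
A(0)\eta=M\eta,\qquad\eta=e_n+O(1/M),\qquad u_{\eta\eta\eta}(0)\leq1,
\]
and $u_{i\eta\eta}(0)=0$ for $i<n$.
\end{lemma}

\begin{proof}
At an interior maximum, $|u_{\xi\xi\xi}|\leq C$ and $u_{\xi\xi}\geq M$. Then \eqref{const} gives $0\geq-C/T+c_0$, and \eqref{newton} bounds $M$. So the maximum is on the boundary, and $\eta$ is an eigenvector there. By \eqref{mixed}, $M\eta_i=O(1)$ for $i<n$. The other assertions are the first-order conditions for $u_{\eta\eta}-\psi$.
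\end{proof}

\section{The weakly interior estimate}\label{secW}

\begin{proposition}\label{propW}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
u_{\xi\xi}\leq CM\psi_\xi^2+(\varepsilon M+C_\varepsilon)|\xi|^2\quad\text{in }\overline\Omega,\quad\forall\,\xi\in\mathbb R^n.
\]
\end{proposition}

\begin{proof}
In this proof we replace $\psi$ by $\psi/c_0$, so that $L\psi\leq-1$. For $\alpha,\beta\in(0,1)$ put $\phi:=\psi+\beta$ and
\[
w(x,\xi):=u_{\xi\xi}+u_\xi^2,\qquad V(x,\xi):=\phi^{-\alpha}\psi_\xi^2+\alpha^{-1}\phi^{1-\alpha}|\xi|^2.
\]
Let $\lambda$ be the maximum of $w/V$, attained at $(x_0,\xi)$ with $|\xi|=1$. We show that, for a suitable fixed $\alpha$,
\begin{equation}\label{lambda}
\lambda\leq\beta^\alpha M+C_\beta.
\end{equation}
Since $V\leq\beta^{-\alpha}\psi_\xi^2+C|\xi|^2$, the proposition then follows by taking $\beta$ small.

If $x_0\in\partial\Omega$, then $w\leq M\psi_\xi^2+C$ by \eqref{mixed}, and \eqref{lambda} holds. So let $x_0\in\Omega$, and suppose that $\lambda$ is large in terms of $\beta$. With the values at $x_0$, set
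\[
\tau:=\alpha\psi_\xi/\phi,\qquad\zeta:=\xi+\tau D\psi,\qquad\bar\xi(x):=\xi+\tau(x-x_0).
\]
Substitute $\bar\xi(x)$ for $\xi$ in $w$ and $V$, and call the results $\bar w$ and $\bar V$. Then $\bar w-\lambda\bar V$ has a maximum at $x_0$. We compute at $x_0$, writing $\|p\|^2=a(p,p)$.

\medskip
\textbf{Step 1:} \emph{the weight.} We have
\[
D\psi_{\bar\xi}=D\psi_\xi+\tau D\psi,\quad L\psi_{\bar\xi}=L\psi_\xi+2\tau L\psi,\quad D|\bar\xi|^2=2\tau\xi,\quad L|\bar\xi|^2=2\tau^2.
\]
The product rule gives
\begin{align*}
\phi^\alpha L\bar V={}&2\|D\psi_\xi\|^2+2\psi_\xi L\psi_\xi+\tau\psi_\xi(3L\psi+2)-\frac{1-\alpha}\phi\|D\psi\|^2\\
&+\frac{1-\alpha}\alpha\Big(L\psi+\|\tau D\psi\|^2+4a(\tau D\psi,\xi)\Big).
\end{align*}
Here $\tau\psi_\xi\geq0$, and
\[
\|\tau D\psi\|^2+4a(\tau D\psi,\xi)=-3\|\tau D\psi\|^2+4a(\tau D\psi,\zeta)\leq2\|\zeta\|^2.
\]
Thus $\phi^\alpha L\bar V\leq C-(1-\alpha)/\alpha+2\|\zeta\|^2/\alpha$, with $C$ independent of $\alpha$ and $\beta$. Fixing $\alpha$ small, we obtain
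\[
L\bar V\leq-c+C_\beta\|\zeta\|^2.
\]

\textbf{Step 2:} \emph{the solution.} Since $\lambda$ is large, $u_{\xi\xi}\geq1$, and so $T\geq c$. The first-order conditions for $w-\lambda V$ in $x$ and in $\xi$ give
\[
|u_{\xi\xi\xi}|\leq C_\beta u_{\xi\xi},\qquad A\xi+u_\xi Du=\lambda\alpha^{-1}\phi^{1-\alpha}\zeta.
\]
By Lemma \ref{lemL} and \eqref{const},
\begin{align*}
L\bar w&=Lu_{\xi\xi}+4\tau Lu_\xi+2\tau^2Lu+2u_\xi(Lu_\xi+2\tau Lu)+2\|A\xi+\tau Du\|^2\\
&\geq c_\beta\lambda^2\|\zeta\|^2-C_\beta.
\end{align*}

Together the two steps give
\[
0\geq L\bar w-\lambda L\bar V\geq(c_\beta\lambda^2-C_\beta\lambda)\|\zeta\|^2+c\lambda-C_\beta.
\]
Hence $\lambda\leq C_\beta$, and \eqref{lambda} is proved.
\end{proof}

\section{The comparison at the boundary}\label{secZ}

We use the coordinates of Lemma \ref{lembase}. After subtracting an affine function we may assume that $Du(0)=0$. By \eqref{mixed}, $Du$ is Lipschitz along $\partial\Omega$. Comparing $x$ with its nearest boundary point, we find that near the origin
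\begin{equation}\label{near}
|Du|\leq C(|x|+M\psi),\qquad|x_n|+|x|^2+|X_i\psi|\leq Cb\quad(i<n).
\end{equation}

\subsection{The test function}

\begin{lemma}\label{lemell}
After a rotation of $e_1,\dots,e_{n-1}$, there are $\ell_1,\dots,\ell_n\in[0,C]$ with the following properties. With $s:=\ell_n$ and $\kappa:=\sum_{i<n}\ell_iH_{ii}$,
\begin{gather}
s\leq C/M,\qquad c\leq\kappa\leq C,\qquad\sum_{i<n}\ell_iu_{ii\eta}(0)+su_{\eta\eta\eta}(0)\geq-C,\label{ell1}\\
\sum_{i<n}\ell_iP_{ii}\geq\frac1{2|P|}\sum_{i<n}\ell_iP_{in}^2-s|P|,\qquad\forall\,P\in\Gamma_k.\label{ell2}
\end{gather}
In Case \textup{(B)} one can take $\ell_1=1$ and $\ell_2=\dots=\ell_n=0$.
\end{lemma}

\begin{proof}
Write $a=a(0)$. Let $\Pi x:=x-(x_n/\eta_n)\eta$ be the projection onto $e_n^\perp$ along $\eta$. Then
\[
a=\ell+v\otimes\eta+\eta\otimes v+s\,\eta\otimes\eta,\qquad\ell:=\Pi a\Pi^T,\quad s:=a^{nn}/\eta_n^2,
\]
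for some $v\perp e_n$. Rotate so that $\ell=\operatorname{diag}(\ell_1,\dots,\ell_{n-1},0)$.

Since $a:A(0)\leq C$, \eqref{mixed} gives $a^{nn}\leq C/M$. As $a\geq0$, it follows that $\ell=a+O(M^{-1/2})$. So $\kappa=-\ell:D^2\psi(0)\geq c_0/2$. The last inequality in \eqref{ell1} follows from $|Lu_\eta(0)|\leq C$ and $u_{v\eta\eta}(0)=0$.

To prove \eqref{ell2}, let $t\perp e_n$, $Jx:=x+(t\cdot x)e_n$ and $G:=J\Pi a^{1/2}$. The vector $\omega:=e_n/\eta_n-\eta$ is orthogonal to $\eta$, and
\[
|J\Pi x|^2=|x|^2-(\eta\cdot x)^2+(\omega\cdot x)^2+(t\cdot\Pi x)^2.
\]
Because $\eta$ is an eigenvector of $a$, we have $a(\eta,\eta)+a(\omega,\omega)=s$. Therefore
\[
|G^TG-a|\leq s+\ell(t,t).
\]
The matrix $GG^T=J\ell J^T$ is orthogonally conjugate to $G^TG$, and every orthogonal conjugate of $a$ pairs nonnegatively with $\Gamma_k$. Hence
\[
\sum_{i<n}\ell_i\big(P_{ii}+2t_iP_{in}+t_i^2P_{nn}\big)\geq-\big(s+\ell(t,t)\big)|P|.
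\]
The choice $t_i=-P_{in}/(2|P|)$ gives \eqref{ell2}.

In Case (B), use $u_{\eta\eta\eta}(0)\leq1$ and $\tr\ell\geq1/2$. By \eqref{ell1}, some $i<n$, say $i=1$, has $u_{11\eta}(0)\geq-C$. For the weights $(1,0,\dots,0)$ we have $\kappa=H_{11}\geq c$, and \eqref{ell2} holds because $P$ is positive definite.
\end{proof}

In Case (B) we always use these special weights. Let $X_n$ be the constant field $\eta$, and define
\[
Z:=\sum_{i=1}^n\ell_iX_iX_iu=W+Y\cdot Du,
\]
where
\[
W:=S:A,\qquad S:=\sum_{i=1}^n\ell_iX_i\otimes X_i,\qquad Y:=\sum_{i=1}^n\ell_i(DX_i)X_i=\kappa e_n+O(|x|).
\]
For a vector $q$ we write $|q|_\ell^2:=\sum_i\ell_iq_i^2$.

\begin{lemma}\label{lemZ}
We have $|Z(0)|\leq C$ and $Z_\eta(0)\geq\kappa M-C$. There is a vector $q\perp e_n$ with $|q|\leq C$ such that, on $\partial\Omega$ near the origin,
\begin{equation}\label{Zbdry}
\sum_{i<n}\ell_iX_iX_iu=Z(0)-sM+q\cdot x+O\big(|x|^2+|A||x|^4\big).
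\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mixed} and \eqref{ell1}, $|Z(0)|\leq C$ and
\[
Z_\eta(0)=\sum_{i<n}\ell_iu_{ii\eta}(0)+su_{\eta\eta\eta}(0)+\kappa A(0)(e_n,\eta)+O(1)\geq\kappa M-C.
\]

Add a bounded multiple of $\psi$ to $\varphi$ so that $D\varphi(0)=0$, and put $v:=u-\varphi$. On $\partial\Omega$ we have $Dv=v_\nu D\psi$ with $v_\nu=O(|x|)$, and $D^2v=v_\nu D^2\psi$ on tangent vectors. For $i<n$, the normal component of $X_i$ is $O(|x|^2)$. So \eqref{mixed} gives
\[
X_iX_iv=v_\nu X_iX_i\psi+O\big(|x|^2+|A||x|^4\big).
\]
Since $X_iX_i\psi(0)=-H_{ii}+H_{ii}=0$, the first term on the right is $O(|x|^2)$. Finally, $X_iX_i\varphi$ is bounded in $C^2$ and $x_n=O(|x|^2)$. Taylor's formula now gives \eqref{Zbdry}.
\end{proof}

\subsection{The barrier}

Define
\[
\Lambda:=\tfrac12\kappa M,\qquad\overline Z:=Z(0)+q\cdot x+\Lambda b,\qquad\Omega_r:=\{x\in\Omega:\ |x|<r\}.
\]
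The remaining parameters are chosen in this order: $r$ small, then $\varepsilon$ small, then $M$ large. The constants $C$ and $c$ do not depend on them.

\begin{lemma}\label{lemtouch}
There is a point $x_0\in\Omega_r$ at which
\begin{equation}\label{touch}
Z>\overline Z,\qquad DZ=q+\Lambda Db,\qquad LZ\leq-cM.
\end{equation}
\end{lemma}

\begin{proof}
On $\partial\Omega\cap\{|x|\leq r\}$ we have $u_{\eta\eta}\leq M$. So \eqref{Zbdry} gives
\[
Z-\overline Z\leq(C+CMr^2-\theta\Lambda)|x|^2\leq0.
\]
By Proposition \ref{propW}, \eqref{near} and $sM\leq C$,
\begin{equation}\label{Wsmall}
W\leq CMb^2+C\varepsilon M+C_\varepsilon\quad\text{in }\overline{\Omega_r}.
\end{equation}
On $\overline\Omega\cap\{|x|=r\}$ we have $\theta r^2\leq b\leq Cr$. Hence $Z\leq W+C\leq\overline Z$ there as well.

On the other hand, $Z(0)=\overline Z(0)$ and $Z_\eta(0)-\overline Z_\eta(0)\geq\kappa M/2-C>0$. Since $\eta$ points into $\Omega$, the function $Z-\overline Z$ has a positive maximum at some $x_0\in\Omega_r$.
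\end{proof}

\begin{remark}\label{stop}
This already gives the estimate behind \cite[Theorem 1.3]{L1}. In Case (A), \eqref{secondA} and \eqref{touch} yield $T(x_0)\leq C/M$. Then $\Delta u(x_0)\leq C/M$, which is impossible if $\Delta u\geq1$ in $\Omega_r$. Under condition (iii), the proof of Lemma \ref{lemh} shows that the term $-C$ in \eqref{secondA} can be replaced by $-Ch^{1/k}\geq-CT$. Then $LZ\geq-C$, which contradicts \eqref{touch}. What follows is needed only for Theorem \ref{thmMA} and for removing the assumption on $\Delta u$.
\end{remark}

\subsection{A lower bound at the maximum point}

\begin{lemma}\label{lemfloor}
At $x_0$ we have
\begin{equation}\label{floor}
W\geq\tfrac12sM+c|q|_\ell^2+\tfrac12\Lambda b.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta:=Z(0)+q\cdot x-\kappa u_n$. By Lemma \ref{lemfirst}, for large $N$ the function $\Theta+Nb$ attains its minimum over $\overline\Omega$ at a point $z\in\partial\Omega$ with $|z|^2\leq C/N$. Its inward normal derivative at $z$ is nonnegative, so $u_{n\nu}(z)\leq CN$. By \eqref{mixed}, $|A(z)|\leq CN$.

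Choose a rotation $R$ with $Re_n=\nu(z)$ and $Re_i=X_i(z)+O(|z|^2)$ for $i<n$. Let $P:=R^TA(z)R\in\Gamma_k$. Since $|A(z)||z|^2\leq C$, we obtain from \eqref{Zbdry}, \eqref{near} and \eqref{mixed} that
\[
\Theta(z)=sM+\sum_{i<n}\ell_iP_{ii}+O(|z|^2),
\]
with a constant independent of $N$. Fix $N$ so large that $Nb(z)=N\theta|z|^2$ exceeds this error by at least $|z|^2$. Then $|P|\leq C$, and \eqref{ell2} gives
\[
\min(\Theta+Nb)\geq\tfrac12sM+c\sum_{i<n}\ell_iP_{in}^2+|z|^2.
\]
The tangential derivatives of $\Theta+Nb$ vanish at $z$, so $q_i=\kappa P_{in}+O(|z|)$. It follows that
\[
\Theta+Nb\geq\tfrac12sM+c|q|_\ell^2\quad\text{in }\overline\Omega.
\]
At $x_0$, \eqref{touch} and \eqref{near} give
\[
W>\overline Z-Y\cdot Du\geq\Theta+\Lambda b-C|x|^2-CMr\psi\geq\Theta+Nb+\tfrac12\Lambda b.\qedhere
\]
\end{proof}

In the next two sections everything is evaluated at $x_0$. With $B^i:=D^2(X_iu)$, the product rule gives
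\begin{equation}\label{DZ}
\zeta\cdot DZ=\sum_{i=1}^n\ell_i\Big(B^i(X_i,\zeta)+A\big(X_i,(DX_i)\zeta\big)\Big)+O(|Du||\zeta|).
\end{equation}

\section{Monge-Amp\`ere equation}\label{secMA}

\begin{proof}[Proof of Theorem \ref{thmE} in Case \textup{(B)}]
Write $X=X_1$ and $B=B^1$, so that $W=A(X,X)$. Put
\[
t:=A(X,e_n)/W,\qquad\zeta:=e_n-tX,\qquad\rho:=t^2W,\qquad y:=A(\zeta,\zeta).
\]
Then $A(X,\zeta)=0$ and $\rho+y=u_{nn}\leq M+1$. Since $A$ is positive definite, $|AX|^2\leq CMW$. Below, $C_*$ denotes constants that depend only on $\Omega$, and not on $\theta$.

Apply \eqref{DZ} in the directions $X$ and $e_n$. By \eqref{touch} and \eqref{near},
\begin{align*}
B(X,X)+\kappa tW&=2\theta\Lambda X\cdot x+q_1+O\big(Mb+|x|+|x|\sqrt{MW}\big),\\
B(X,e_n)-\Lambda&=O\big(Mr+1+\sqrt{MW}\big).
\end{align*}
By \eqref{floor}, $\theta\Lambda|x|^2\leq\Lambda b\leq2W$ and $q_1^2\leq CW$. Thus
\[
|2\theta\Lambda X\cdot x|\leq C_*\sqrt{\theta MW},\qquad Mb\leq C\sqrt{rMW},\qquad|q_1|+|x|\leq C\sqrt W.
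\]
By \eqref{Wsmall}, $W/M$ is as small as we wish. So for small $r,\varepsilon$ and large $M$,
\[
|B(X,X)+\kappa tW|\leq C_*\sqrt{\theta MW},\qquad|B(X,e_n)-\Lambda|\leq\sqrt\theta M.
\]
Consequently $B(X,\zeta)$ differs from $\Lambda+\kappa\rho$, and $B(X,X)^2/W$ differs from $\kappa^2\rho$, by at most $C_*\sqrt\theta M$. Using $y\leq M+1$ and $\kappa M=2\Lambda$, we find
\begin{align*}
B(X,\zeta)^2-\frac{y\,B(X,X)^2}{W}&\geq(\Lambda+\kappa\rho)^2-2\Lambda\kappa\rho-C_*\sqrt\theta M^2\\
&\geq\Lambda^2-C_*\sqrt\theta M^2.
\end{align*}
We fix $\theta$ so that the right side is at least $\Lambda^2/2$. Then \eqref{secondB} and \eqref{touch} give
\[
cMT+\frac{h\Lambda^2}{Wy}\leq C.
\]
In particular $T\leq1$. Now $Wy=A(X,X)A(e_n,e_n)-A(X,e_n)^2$ is at most $|X|^2$ times the product of the two largest eigenvalues of $A$. By \eqref{newton}, $Wy\leq C\sigma_2[A]\leq Ch$. Hence $\Lambda^2\leq C$, a contradiction.
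\end{proof}

\section{General $k$-Hessian equations}\label{secH}

Inequality \eqref{secondB} is replaced here by an algebraic lemma. It says that $B$ is close to a multiple of $A$ when $\delta(A,B)^2\sigma_2[A]$ is small.

\begin{lemma}\label{lemalg}
Let $A\in\Gamma_k$, let $B$ be symmetric, and put $\delta:=\delta(A,B)$ and $\mathring B:=B-(\tr B/\tr A)A$. Let $S$ be a symmetric matrix with $S:P\geq0$ for all $P\in\Gamma_k$. Then
\[
|\mathring B|^2\leq2\delta^2\sigma_2[A],\qquad(S:\mathring B)^2\leq C(n)\,|S|\,\delta^2\sigma_2[A]\,\frac{S:A}{\tr A}.
\]
\end{lemma}

\begin{proof}
By \eqref{garding}, $\mu_1\leq\tr B/\tr A\leq\mu_k$, and so $\delta A\pm\mathring B\in\overline\Gamma_k$. If $\delta=0$, then $\mathring B=0$. Otherwise we normalize so that $\delta=\tr A=|S|=1$. The matrices $P_\pm:=A\pm\mathring B$ lie in $\overline\Gamma_k$ and have trace $1$. Since $2\sigma_2[P]=(\tr P)^2-|P|^2$, the parallelogram law gives
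\[
\sigma_2[P_+]+\sigma_2[P_-]+|\mathring B|^2=2\sigma_2[A]=:\epsilon^2\leq1.
\]
This proves the first inequality.

For $k=2$, let $\mathcal M$ be the sphere $\{\tr P=|P|=1\}$. For $k\geq3$, let $\mathcal M$ be the set of rank-one orthogonal projections. In both cases $\mathcal M$ is a closed connected submanifold contained in $\overline\Gamma_k$.

Every $P\in\overline\Gamma_k$ of trace $1$ lies within $C\sigma_2[P]$ of $\mathcal M$. For $k=2$ this follows from $2\sigma_2[P]=1-|P|^2$. For $k\geq3$, let $\lambda_1\geq1/n$ be the largest eigenvalue of $P$ and let $\lambda'$ be the vector of the others. Then $\sigma_1(\lambda')$ and $\sigma_2(\lambda')$ are nonnegative, so
\[
|\lambda'|\leq\sigma_1(\lambda')=1-\lambda_1,\qquad\sigma_2[P]\geq\lambda_1\sigma_1(\lambda'),
\]
and the claim follows.

Choose $Q_\pm\in\mathcal M$ with $|P_\pm-Q_\pm|\leq C\epsilon^2$. Then $|Q_+-Q_-|\leq C\epsilon$. The function $Q\mapsto S:Q$ is nonnegative and bounded in $C^2$ on $\mathcal M$, so its square root is Lipschitz, as in Lemma \ref{lemh}(i). Since $0\leq S:P_\pm\leq2S:A$, we obtain
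\[
|S:\mathring B|\leq C\epsilon\sqrt{S:A+\epsilon^2}\qquad\text{and}\qquad|S:\mathring B|\leq S:A.
\]
Use the first bound if $S:A\geq\epsilon^2$, and the second otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE} in Case \textup{(A)}]
By \eqref{secondA} and \eqref{touch},
\[
MT+h\sum_i\ell_i\,\delta(A,B^i)^2\leq C.
\]
Thus $T\leq C/M$, and \eqref{newton} gives
\begin{equation}\label{small}
|A|\leq1,\qquad\sigma_2[A]\sum_i\ell_i\,\delta(A,B^i)^2\leq C.
\end{equation}
Also, \eqref{floor} gives
\begin{equation}\label{floor2}
|q|_\ell^2+M\big(s+b+|x|^2\big)\leq CW.
\end{equation}
Write $B^i=m_iA+\mathring B^i$ with $m_i:=\tr B^i/\tr A$. We bound $|m|_\ell$ from below and from above.

\medskip
\textbf{Step 1:} \emph{applying Lemma \ref{lemalg}.} Let $P\in\Gamma_k$. By the definition of $X_i$ and \eqref{near},
\[
S:P=\sum_{i<n}\ell_i\big(P_{ii}+2(Hx)_iP_{in}\big)+O\big((s+b)|P|\big).
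\]
Hence \eqref{ell2} and the Cauchy inequality give
\begin{equation}\label{dual}
S:P\geq\frac1{4|P|}\sum_{i<n}\ell_iP_{in}^2-C(s+b)|P|.
\end{equation}
So Lemma \ref{lemalg} applies to $\widetilde S:=S+C(s+b)I$. We have $\widetilde S:\mathring B^i=S:\mathring B^i$, and $\widetilde S:A\leq CW$ by \eqref{floor2}. With \eqref{small}, the lemma yields
\begin{equation}\label{rem}
\sum_i\ell_i|\mathring B^i|^2\leq C,\qquad\sum_i\ell_i(S:\mathring B^i)^2\leq\frac{CW}{|A|}.
\end{equation}
Taking $P=A$ in \eqref{dual}, and using \eqref{floor2} again, we also get
\begin{equation}\label{AX}
\sum_i\ell_iA(X_i,e_n)^2\leq C|A|W.
\end{equation}

\textbf{Step 2:} \emph{the normal derivative.} By \eqref{touch}, $Z_n=\Lambda b_n\geq\Lambda/2$. Then \eqref{DZ}, \eqref{rem} and \eqref{AX} give
\begin{equation}\label{lower}
\tfrac12\Lambda\leq\sum_i\ell_im_iA(X_i,e_n)+C\leq C|m|_\ell\sqrt{|A|W}+C.
\end{equation}

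\textbf{Step 3:} \emph{the derivatives along the $X_i$.} Expanding both sides, and using the symmetry of $D^3u$, we find
\begin{align*}
S:B^i={}&X_iZ-A(X_i,Y)-Du\cdot(DY)X_i\\
&+2\sum_j\ell_jA\big((DX_i)X_j-(DX_j)X_i,\,X_j\big).
\end{align*}
For $i,j<n$, the field $(DX_i)X_j-(DX_j)X_i$ vanishes at the origin, because $H$ is symmetric. So does $X_ib$ for $i<n$. By \eqref{touch}, \eqref{near} and $|A|\leq1$,
\[
S:B^i=q_i-\kappa A(X_i,e_n)+O(M|x|+s)\quad(i<n),\qquad S:B^n=O(M).
\]
Recall that $\ell_n=s$. From \eqref{floor2} and \eqref{AX} we get
\[
\sum_i\ell_i(S:B^i)^2\leq C\big(|q|_\ell^2+W+M^2|x|^2+M^2s\big)\leq CMW.
\]
Since $m_iW=S:B^i-S:\mathring B^i$, this and \eqref{rem} give
\[
|m|_\ell W\leq C\sqrt{MW}+C\sqrt{W/|A|}.
\]
Substituting in \eqref{lower}, we obtain $\Lambda\leq C\sqrt{M|A|}+C\leq C\sqrt M$. As $\Lambda\geq cM$ and $M$ is large, this is a contradiction.
\end{proof}

\section{Existence and uniqueness}\label{secE}

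\begin{proof}[Proof of Theorems \ref{thmMA} and \ref{thmH}]
Let $g$ be the power of $f$ that appears in the hypothesis. Then $f^{1/(k-1)}=g^p$, where $p$ is $1$, $2/3$ or $2k/(3k-3)$. Extend $\varphi$ to a function in $C^{3,1}(\mathbb R^n)$. Mollify $\varphi$, $g$ and the signed distance to $\partial\Omega$, and add $1/j$ to the $j$-th mollification of $g$. This gives smooth domains $\Omega_j\to\Omega$ and smooth functions $\varphi_j$ and $g_j>0$, defined on a fixed neighborhood of $\overline\Omega$. The $C^4$ bounds of $\partial\Omega_j$ and $\varphi_j$, the convexity constant of $\partial\Omega_j$, and the relevant norm of $g_j$ are uniform in $j$.

By Lemma \ref{lemh}, $h_j:=g_j^p$ satisfies \eqref{H} with a uniform $K$, and with $\gamma$ equal to $1$, $1/4$ or $(k+3)/(4k)$ respectively. Condition \eqref{H} remains true when $\gamma$ is decreased. So Theorem \ref{thmMA} falls under Case (B), and Theorem \ref{thmH} falls under Case (A).

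By \cite{CNS}, there are smooth $k$-admissible solutions of $\sigma_k[D^2u_j]=h_j^{k-1}$ in $\Omega_j$ with $u_j=\varphi_j$ on $\partial\Omega_j$. Theorem \ref{thmE} bounds $\|u_j\|_{C^2(\overline{\Omega_j})}$ uniformly. A subsequence converges locally in $C^1$, and locally weak-$*$ in $W^{2,\infty}$, to some $u\in C^{1,1}(\overline\Omega)$ with $u=\varphi$ on $\partial\Omega$. The cone $\overline\Gamma_k$ is closed and convex, and minors of the Hessian are weakly continuous. Hence $u$ is a $k$-admissible solution of \eqref{dp}.

Suppose that $u$ and $v$ are two such solutions and that $u>v$ somewhere. For small $\varepsilon>0$, the function $u+\varepsilon|x|^2-v$ has an interior maximum. By Bony's maximum principle \cite{B}, its Hessian is at most $\varepsilon I$ on a set of positive measure. Almost everywhere on that set,
\[
f=\sigma_k[D^2v]\geq\sigma_k[D^2u+\varepsilon I]>\sigma_k[D^2u]=f,
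\]
which is absurd. This proves uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.-M. Bony, \emph{Principe du maximum dans les espaces de Sobolev}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A333--A336.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{DPZ} S. Dinew, S. Pli\'s, X. Zhang, \emph{Regularity of degenerate Hessian equations}, Calc. Var. Partial Differential Equations \textbf{58} (2019); arXiv:1805.05761.

\bibitem{D} H. Dong, \emph{Hessian equations with elementary symmetric functions}, Comm. Partial Differential Equations \textbf{31} (2006), 1005--1025.

\bibitem{Ga} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

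\bibitem{G} P. Guan, \emph{$C^2$ a priori estimates for degenerate Monge-Amp\`ere equations}, Duke Math. J. \textbf{86} (1997), 323--346.

\bibitem{GTW} P. Guan, N. S. Trudinger, X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge-Amp\`ere equations}, Acta Math. \textbf{182} (1999), 87--104.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger, X.-J. Wang, \emph{The Dirichlet problem for degenerate Hessian equations}, Comm. Partial Differential Equations \textbf{29} (2004), 219--235.

\bibitem{JW} H. Jiao, Z. Wang, \emph{Second order estimates for convex solutions of degenerate $k$-Hessian equations}, J. Funct. Anal. \textbf{286} (2024); arXiv:2206.00834.

\bibitem{JWYY} H. Jiao, Z. Wang, J. Yan, S. Yin, \emph{The Dirichlet problem for degenerate $k$-curvature equations with nonhomogeneous boundary data}, arXiv:2612.22407.

\bibitem{K1} N. V. Krylov, \emph{Weak interior second order derivative estimates for degenerate nonlinear elliptic equations}, Differential Integral Equations \textbf{7} (1994), 133--156.

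\bibitem{K2} N. V. Krylov, \emph{A theorem on degenerate elliptic Bellman equations in bounded domains}, Differential Integral Equations \textbf{8} (1995), 961--980.

\bibitem{L1} Y. Lyu, \emph{On the Dirichlet problem for the degenerate $k$-Hessian equation}, arXiv:2511.09205.

\bibitem{L2} Y. Lyu, \emph{On the Dirichlet problem for the degenerate $2$-Hessian equation}, arXiv:2610.06853.

\bibitem{T} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. \textbf{175} (1995), 151--164.

\bibitem{W} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 841--845.

\bibitem{Wk} X.-J. Wang, \emph{The $k$-Hessian equation}, in: Geometric Analysis and PDEs, Lecture Notes in Math. \textbf{1977}, Springer, 2009, 177--252.

\bibitem{Z} W. Zhou, \emph{Representation and regularity for the Dirichlet problem for real and complex degenerate Hessian equations}, arXiv:1311.6450.

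\end{thebibliography}

\end{document}
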